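\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\av}{av}

\title[Self-contracted curves in normed spaces]{Maximal length of self-contracted curves in normed spaces of large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, for every norm on $\R^n$, the length of a bounded self-contracted curve is at most $\exp(Cn^{1.97})$ times the distance between its endpoints, where $C$ is an absolute constant. We also construct norms and self-contracted curves for which this ratio is at least $\exp(cn^{5/3})$.
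\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the length of self-contracted curves in finite-dimensional normed spaces. Daniilidis, Ley and Sabourau \cite{DLS} introduced these curves in the Euclidean setting, where they include the gradient orbits of convex and quasiconvex functions.

\begin{definition}[Self-contracted curve]
A map $\gamma$ from an interval to a normed space, continuous or not, is \emph{self-contracted} if
\[
\|\gamma(t_2)-\gamma(t_3)\|\le\|\gamma(t_1)-\gamma(t_3)\|\qquad\text{whenever }t_1\le t_2\le t_3 .
\]
\end{definition}

The main theorem of \cite{DLS} states that a bounded continuous self-contracted curve in the Euclidean plane satisfies $\length(\gamma)\le(8\pi+2)D(\gamma)$, where $D(\gamma)$ is the distance between its endpoints. Under regularity assumptions, and with other names, such curves had been studied by Manselli and Pucci \cite{MP} and by Icking, Klein and Langetepe \cite{IKL}; the latter found the optimal planar constant $5.3331\ldots$ for their class. Finiteness of the length in Euclidean $\R^n$ was proved in \cite{DDDL} and, for continuous curves, in \cite{LMV}. The method gives a constant $\exp(O(n\log n))$; see \cite{GBR}.

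Self-contractedness is not preserved by a change of norm. Lemenant \cite{Lem} treated smooth strictly convex norms in the plane and asked about the general case. Stepanov and Teplitskaya \cite{ST} answered this question: for every norm on $\R^n$, the length is at most $D(\gamma)$ times a constant depending on $n$ and on the norm. Zolotov \cite{Z} found an approach through Ramsey's theorem that applies to many metric spaces; see also \cite{LOZ}. These theorems do not state how the constant grows with $n$. We prove the following.

\begin{theorem}[Main result]\label{main}
There is an absolute constant $C$ such that every bounded self-contracted curve $\gamma$ in an $n$-dimensional real normed space satisfies
\[
\length(\gamma)\le\exp(Cn^{1.97})\,D(\gamma).
\]
\end{theorem}

The point is that the exponent is smaller than $2$. The proof in \cite{ST} splits the unit sphere according to the direction of its normals and then removes one dimension at a time. Such a partition can have exponentially many classes, so paying for it at each of $n$ steps already costs $\exp(cn^2)$. Our argument gains about $n^{0.03}$ dimensions for each such payment. It works for every exponent larger than $2-\frac1{33}$.

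In the other direction, general norms allow far longer curves than the Euclidean one.

\begin{theorem}[Long self-contracted curves]\label{lower}
There is an absolute constant $c>0$ such that, for all large $n$, some polyhedral norm on $\R^n$ admits a nonconstant self-contracted curve $\gamma$, taking finitely many values, with
\[
\length(\gamma)\ge\exp(cn^{5/3})\,D(\gamma).
\]
\end{theorem}

The two bounds do not match. We do not know whether $5/3$ is the true exponent, nor whether Theorem~\ref{lower} holds for continuous curves.

Several tools come from elsewhere. Besides the sorting by normals of \cite{ST}, we use sums of distances to earlier points as a monotone quantity, as in \cite{Z}. Our approximate linear independence is a variant of the eluder dimension \cite{RV}, and passing to an almost ultrametric subset is standard in metric Ramsey theory \cite{MN}. Section~\ref{s:flat} uses dependent random choice \cite{FS}, and was suggested by the search for constant submatrices in matrices of low rank \cite{NW,Lov}. The example uses the classical lifting $a\mapsto(a,a\otimes a)$. Everything we need is proved below.

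Section~\ref{s:basic} attaches lists of independent functionals to the points of the curve. The aim is then to lengthen these lists while keeping a long part of the curve. Section~\ref{s:sparse} does so unless the curve contains a dense tree-like subset, and Section~\ref{s:flat} studies such subsets. Theorem~\ref{main} is proved in Section~\ref{s:proof} and Theorem~\ref{lower} in Section~\ref{s:ex}.

\medskip
\textit{Notations.} Logarithms are in base $2$, $|X|$ is the cardinality of $X$, and $C$ denotes absolute constants. For sets of integers, $S<S'$ means $\max S<\min S'$. Balls are closed. In Sections~\ref{s:basic}--\ref{s:proof}, $E$ is a normed space of dimension $n$. Enlarging $E$, we may assume that $n$ exceeds any given absolute constant. We fix $\alpha$ with $0.03<\alpha<1/33$ and put
\begin{gather*}
\eps=n^{-20},\qquad \eta=n^{-10},\qquad \nu=\lceil n\log^2n\rceil,\qquad Q=2^\nu,\\
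k=\lceil n^\alpha\rceil,\quad b=4\lceil n^{1-2\alpha}\rceil,\quad A=2^{4kb},\quad K=\lceil n^{(1+\alpha)/2}\rceil,\quad \kappa=K\log^2n .
\end{gather*}
Thus $A$ exceeds every fixed power of $n$, while $A^k=Q^{o(1)}$. By the usual volume estimate, a ball of radius $n^2$ in $E$ or in its dual $E^*$ can be partitioned into at most $Q$ sets of diameter at most $\eps$.

\section{Self-contracted curves}\label{s:basic}

Take a polygon inscribed in a self-contracted curve, reverse its order and delete consecutive repetitions. This gives points $y_0,\dots,y_N$ of $E$ such that
\begin{equation}\label{expand}
d(s,t):=\|y_t-y_s\|\quad\text{is nondecreasing in $t$ for }t\ge s .
\end{equation}
We fix such a sequence. Its points are distinct, and
\begin{equation}\label{diam}
\diam\{y_s,\dots,y_t\}\le2d(s,t).
\end{equation}
For $s\ne t$ let $v_{st}=(y_t-y_s)/d(s,t)$. For $s<t$ choose $f_{st}\in E^*$ of norm one with $f_{st}(v_{st})=1$. Since $f_{st}(y_u-y_s)\le d(s,u)$ and $f_{st}(y_t-y_u)\le d(u,t)$, we have, for every $u$,
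\begin{align}
f_{st}(y_t-y_u)&\ge d(s,t)-d(s,u),\label{head}\\
f_{st}(y_u-y_s)&\ge d(s,t)-d(u,t).\label{tail}
\end{align}

Let $B$ be the unit ball of $E$ or of $E^*$. For a list $x_1,\dots,x_j$ in $B$, put
\[
Z(x_1,\dots,x_j)=\eps B+[-x_1,x_1]+\dots+[-x_j,x_j].
\]
The list is \emph{independent} if $x_i\notin Z(x_1,\dots,x_{i-1})$ for all $i$. This condition on $x_i$ holds as soon as some linear form $\phi$ satisfies
\begin{equation}\label{test}
\phi(x_i)>\eps\|\phi\|+\sum_{l<i}|\phi(x_l)| .
\end{equation}

\begin{lemma}[Length of independent lists]\label{l:list}
An independent list has fewer than $\nu$ terms.
\end{lemma}

\begin{proof}
If $Z$ is convex and symmetric and $x\notin Z$, then $Z+x$ and $Z-x$ are disjoint. So each term at least doubles the volume of $Z$, and an independent list of $j$ terms gives $2^j\eps^n\le(j+1)^n$. This fails for $j=\nu$.
\end{proof}

\begin{definition}[Configuration]
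A \emph{configuration of rank $j$} consists of a nonempty set $T\subset\{1,\dots,N\}$, a set of \emph{centres} $P\subset\{0,\dots,\min T-1\}$ and, for each $t\in T$, an independent list $L_t$ of $j$ functionals of the form $f_{st}$ with $s\in P$. A \emph{refinement} is a configuration obtained by shrinking $T$, enlarging $P$ and appending terms to the lists.
\end{definition}

Given a configuration, set $\psi(t)=\eps^{-1}\sum_{s\in P}d(s,t)$. This function is nondecreasing for $t\ge\min T-1$. For a nonempty set $S$ of integers in $[\min T,\max T]$, define
\begin{gather*}
w(S)=\diam\{y_t:\min S-1\le t\le\max S\},\qquad p(S)=\psi(\max S)-\psi(\min S-1),\\
\sigma(S)=w(S)+p(S),\qquad \ell(S)=\sum_{t\in S\cap T}d(t-1,t),\qquad R(S)=\frac{\ell(S)}{\sigma(S)}.
\end{gather*}
The functions $w$ and $p$ increase with $S$. On adjacent intervals, $w$ is subadditive and $p$ is additive. We call $R(T)$ the \emph{ratio} of the configuration. Adding $m$ centres multiplies $\sigma$ by a factor between $1$ and $1+m/\eps$.

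Let $F_t$ be the sum of the list $L_t$. We give each $t\in T$ one of at most $Q$ \emph{colours}, so that $\|F_t-F_u\|\le\eps$ whenever $t$ and $u$ have the same colour. The next lemma shows that fixing the sum controls all its terms.

\begin{lemma}[Chords joining points of the same colour]\label{l:colour}
If $t,u\in T$ have the same colour, then
\[
\sum_{f\in L_t}|f(y_t-y_u)|\le3\eps\big(d(u,t)+|\psi(t)-\psi(u)|\big).
\]
\end{lemma}

\begin{proof}
Let $\Delta=\eps|\psi(t)-\psi(u)|=\sum_{s\in P}|d(s,t)-d(s,u)|$. Distinct terms of a list have distinct centres. By \eqref{head}, the negative parts of the numbers $f(y_t-y_u)$, $f\in L_t$, therefore add up to at most $\Delta$. Likewise $F_u(y_u-y_t)\ge-\Delta$, so $F_t(y_t-y_u)\le\Delta+\eps d(u,t)$. The sum of the absolute values is thus at most $3\Delta+\eps d(u,t)$.
\end{proof}

\section{Sparse and dense arcs}\label{s:sparse}

Consider a configuration of ratio $R\ge A^3$ and put $R_0=R/A^3$. If an interval $I$ of integers has $R(I)>3R_0$, each step in it is shorter than $\ell(I)/3$. Hence $I$ can be cut into two intervals, each carrying at least a third of $\ell(I)$. Repeating this, we cut $[\min T,\max T]$ into intervals $a$, called \emph{atoms}, with
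\[
R_0\le R(a)\le3R_0 .
\]
An \emph{arc} is a union of consecutive atoms.

\begin{lemma}[A new functional or a dense arc]\label{l:sparse}
At least one of the following holds.
\begin{enumerate}
\item[(i)] Some refinement has rank larger by one and ratio at least $\eps R_0/2$.
\item[(ii)] Some arc $I$ contains a family of at most $Q^2$ disjoint arcs $I_j$ such that $\sum_j\sigma(I_j)>A\sigma(I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that both fail. Since $2A/\eps+1\le Q^2$, the failure of (ii) implies that
\begin{equation}\label{few}
\text{an arc $I$ has at most $2A/\eps$ disjoint subarcs with $\sigma\ge\eps\sigma(I)/2$.}
\end{equation}

\emph{Step 1. Large atoms.} For an atom $a$ of an arc $G$, let $G_a$ be the arc from $a$ to the end of $G$. Call $a$ \emph{small in $G$} if $\sigma(a)\le\eps\sigma(G_a)$, and \emph{large in $G$} otherwise. The large atoms with $\rho/2<\sigma(G_a)\le\rho$ lie in an arc with $\sigma\le\rho$. By \eqref{few} there are at most $Q^2$ of them, so their total $\sigma$ is at most $A\rho$. Summing over dyadic $\rho$, we get
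\begin{equation}\label{large}
\sum_{a\text{ large in }G}\sigma(a)\le4A\sigma(G).
\end{equation}

\emph{Step 2. Captured points.} Let $G'<G$ be adjacent arcs. A point $t\in T$ after $G$ is \emph{captured} by $(G',G)$ if
\[
\psi(t)-\psi(\min G'-1)\le w(G)
\]
and some $u=u(t)\in T$ of the same colour as $t$ lies in an atom that is small in $G'$. We claim that, for every arc $I\supset G'\cup G$,
\begin{equation}\label{capt}
\ell(\{t\in I\text{ captured by }(G',G)\})\le C\eps^{-1}AR_0\,\sigma(I).
\end{equation}

Consider the captured points with $\rho/2<d(u(t),t)\le\rho$. If there are any, then $w(G)\le2\rho$ by \eqref{diam}. Let $a$ be the first atom containing one of their partners $u(t)$. Then $p(G'_a)\le2\rho$ and $w(G'_a)\le w(a)+2\rho$. As $a$ is small, $\sigma(G'_a)\le5\rho$. So every atom containing a partner has $\sigma\le5\eps\rho$.

Let $u_1$ be the first partner, and let $u_{i+1}$ be the first partner after $u_i$ with $d(u_i,u_{i+1})>20\eps\rho$. The arc that starts just after the atom of $u_i$ and ends with the atom of $u_{i+1}$ has $w\ge15\eps\rho$. By \eqref{few}, there are at most $3A/\eps$ points $u_i$.

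Assign each $t$ to some $u_i$ with $d(u_i,u(t))\le20\eps\rho$. Then $\rho/3\le d(u_i,t)\le3\rho/2$, and Lemma~\ref{l:colour} gives
\[
\sum_{f\in L_t}|f(y_t-y_{u_i})|\le9\eps\rho+20\nu\eps\rho .
\]
By \eqref{test}, applied with evaluation at $v_{u_it}$, we may append $f_{u_it}$ to $L_t$. The set $T'$ of points assigned to $u_i$ has $\sigma(T')\le5\rho$. It also has $R(T')<R_0$, for otherwise adding the centre $u_i$ would give (i). Hence $\ell(T')\le5\rho R_0$. Summing over $i$ and over dyadic $\rho<2w(I)$ proves \eqref{capt}.

\emph{Step 3. Halving the number of colours.} Let $I$ be an arc and let $S\subset I\cap T$ use at most $c$ colours. We read the atoms of $I$ from left to right and group them into consecutive arcs $G_1,\dots,G_m$. When an atom joins $G_j$ with $j\ge3$, we delete from $S$ its points captured by $(G_{j-2},G_{j-1})$. We close $G_j$ as soon as the remaining points of $S$ in atoms small in $G_j$ use more than $c/2$ colours. Only $G_m$ may be left unclosed.

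Call $G_j$ \emph{inner} if $2\le j\le m-2$, and \emph{outer} otherwise. If $G_j$ is inner, some undeleted point of $G_{j+1}$ shares its colour with a point of a small atom of $G_{j-1}$. As it was not captured, $w(G_j)<p(G_{j-1}\cup G_j\cup G_{j+1})$. Therefore
\begin{equation}\label{inner}
\sum_{G_j\text{ inner}}\sigma(G_j)\le4p(I).
\end{equation}
Let $G_j^\circ$ be $G_j$ without its last atom, and let $S_j$ consist of the remaining points of $S$ in atoms small in $G_j^\circ$. By the closing rule, $S_j$ uses at most $c/2$ colours. By \eqref{large}, \eqref{capt} and the bound $R(a)\le3R_0$,
\begin{equation}\label{lost}
\ell(S)\le\sum_j\ell(S_j)+C\eps^{-1}AR_0\sum_j\sigma(G_j).
\end{equation}

\emph{Step 4. Iteration.} Apply Step 3 to $[\min T,\max T]$ with $S=T$ and $c=Q$, then to each pair $(G_j,S_j)$ with $c=Q/2$, and so on. After $\nu+1$ generations no point remains. By \eqref{inner}, the inner arcs of each generation have total $\sigma$ at most $4p(T)$.

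Every outer arc descends, through outer arcs only, from an inner arc or from the initial arc. Such an ancestor $I$ has at most $3^{\nu+1}\le Q^2$ descendants of this kind in each generation, so their total $\sigma$ is at most $A\sigma(I)$. Hence the arcs of all generations have total $\sigma$ at most $C\nu^2A\sigma(T)$. Now \eqref{lost} gives
\[
\ell(T)\le C\nu^2\eps^{-1}A^2R_0\sigma(T)<A^3R_0\sigma(T)=\ell(T),
\]
which is absurd.
\end{proof}

We next extract a regular subset from a dense arc.

\begin{definition}[Tree]
A \emph{tree} is a set $X\subset\{1,\dots,N\}$ with $2\le|X|\le Q^2$, together with an ultrametric $\delta$ on $X$ whose nonzero values lie in $\{2,4,8,\dots,Q^2\}$, whose balls are intervals of $X$, and which satisfies
\[
\delta/3\le d\le n^2\delta .
\]
Its \emph{density} is $\dens(X)=|X|/\diam_\delta X$.
\end{definition}

\begin{lemma}[Blocks and cells]\label{l:blocks}
Let $X$ be a tree and $M$ an integer with $2\le M\le\dens(X)$. There are a power of two $\rho\le\diam_\delta X$ and a set $X_1\subset X$ with $|X_1|\ge|X|/(4\nu)$, partitioned into intervals called \emph{blocks}, with the following properties.
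\begin{enumerate}
\item[(i)] Each block has $\delta$-diameter at most $\rho$ and at least $M\rho/(4\nu)$ points.
\item[(ii)] For $\rho'\in\{1,2,4,\dots,\rho\}$, each \emph{$\rho'$-cell}, that is, each intersection of a block with a $\delta$-ball of radius $\rho'$, has at most $M\rho'$ points.
\item[(iii)] Suppose that, for each $\rho'$, the $\rho'$-cells carry nonnegative weights of total at most $V$, and let $\theta>0$. At most $3\nu MV/\theta$ points lie, for some $\rho'$, in a $\rho'$-cell of weight greater than $\theta\rho'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in X$, let $\rho(x)$ be the least $\rho\in\{1,2,4,\dots\}$ such that the ball of radius $\rho$ about $x$ has at least $M\rho$ points. Then $2\le\rho(x)\le\diam_\delta X$, so some value $\rho$ is taken on a set $X_0$ of at least $|X|/(2\nu)$ points. At most $|X|/(M\rho)$ balls of radius $\rho$ meet $X_0$. In each of them, cut $X_0$ into blocks of $\lceil M\rho/(4\nu)\rceil$ consecutive points and discard the remainder. At most $|X|/(4\nu)$ points are discarded. This gives (i), and (ii) follows from the minimality of $\rho(x)$. For each of the at most $2\nu+1$ radii $\rho'$, at most $V/(\theta\rho')$ cells have weight greater than $\theta\rho'$. This gives (iii).
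\end{proof}

\begin{proposition}[Many new functionals or a dense tree]\label{p:dich}
Consider a configuration of ratio $R\ge Q^3$. Either some refinement has rank larger by $k$ and ratio at least $R/Q^2$, or, after rescaling the sequence, there are subsets $T_1<\dots<T_m$ of $T$ and an ultrametric $\delta$ on $\{1,\dots,m\}$ such that:
\begin{enumerate}
\item[(i)] $R(T_i)\ge R/Q^3$ and $\diam\{y_t:t\in T_i\}\le\eps$ for every $i$;
\item[(ii)] every \emph{transversal}, that is, every set made of one point from each $T_i$, is a tree for $\delta$ with density at least $2^{3kb}$;
\item[(iii)] $\sum_{f\in L_t}|f(v_{ut})|\le12\eps$ whenever $u$ and $t$ lie in different sets $T_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Restrict $T$ to a colour class of ratio at least $R/Q$. Then apply Lemma~\ref{l:sparse} repeatedly, each time with the colours of the current lists. Since $(2A^3/\eps)^k\le Q$, we are done if its first alternative occurs $k$ times. Otherwise we reach a refinement with an arc $I$ and subarcs $I_j$ as in its second alternative, and with atoms of ratio at least $R/Q^2$. Below, $\sigma$ and $\psi$ refer to this refinement. Returning to the original centres only decreases $\sigma$ and the increments of $\psi$.

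We have $\sum w(I_j)>(A-1)\sigma(I)$, and the arcs with $w(I_j)<\sigma(I)/Q^2$ contribute at most $\sigma(I)$. So, for some $r$, at least $A\sigma(I)/(5\nu r)$ arcs satisfy $r\le w(I_j)<2r$. Rescale so that $r=4$ and keep every second one of these arcs. At least $A\sigma(I)/(40\nu)$ arcs are kept; in particular $\sigma(I)\le Q^2$. By \eqref{diam}, points in different kept arcs are at distance at least $2$.

Choose an atom in each kept arc. Among its points that belong to the refinement, choose a set $T_i$ carrying at least a fraction $1/Q$ of $\ell$, with $\diam\{y_t:t\in T_i\}\le\eps$. These sets satisfy (i). We shall discard some of them. Let $X$ be one transversal.

For each $\rho\in\{1,2,4,\dots,Q^2\}$, cut $X$ from left to right into maximal runs whose points are within distance $2\rho$ of the first one. A run has diameter at most $4\rho$. By \eqref{diam}, points on opposite sides of a run are more than $\rho$ apart. Mark every $(8\nu)$-th run, choosing the residue so that at most $|X|/(8\nu)$ points are marked. Having done this for all $\rho$, delete the marked points. At least half of $X$ remains, and we still call it $X$.

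For distinct $u,t\in X$, let $\delta(u,t)$ be the least power of two $\rho$ such that $u$ and $t$ are joined in $X$ by a chain with links of length at most $\rho$. Such a chain meets fewer than $8\nu$ runs, so $\delta/2\le d\le40\nu\delta$. The balls of this ultrametric are intervals by \eqref{expand}. Changing the transversal changes distances by at most $2\eps$, so every transversal is a tree for $\delta$.

Apply Lemma~\ref{l:blocks} with $M=\lfloor|X|/(24\nu^2\sigma(I))\rfloor$. Weight a cell by the oscillation of $\psi$ on the union of the corresponding sets $T_i$, and take $V=\sigma(I)$ and $\theta=1$. At most half of $X_1$ is exceptional in part (iii) of that lemma. Choose a block at least half of which is not exceptional, and keep only the sets $T_i$ of its nonexceptional points. The density is then at least $M/(8\nu)\ge A/\nu^5\ge2^{3kb}$, which proves (ii).

For $u,t$ in different remaining sets, $|\psi(t)-\psi(u)|\le\delta(u,t)\le3d(u,t)$. As $u$ and $t$ have the same colour in the original configuration, Lemma~\ref{l:colour} gives (iii).
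\end{proof}

\section{Flat chords in dense trees}\label{s:flat}

In this section we study trees in which, for each $t$, the functionals $f_{st}$ behave in few different ways.

\begin{definition}[Labelled tree]\label{d:label}
A tree $X$ is \emph{labelled} if each pair $s<t$ in $X$ has a label, taken from a set of at most $2^\kappa$ elements, and there are functionals $g_{t,\lambda}$ of norm at most $n$ and numbers $h_\lambda(s,u)=-h_\lambda(u,s)$ such that, whenever $(s,t)$ has label $\lambda$,
\begin{align}
|(f_{st}-g_{t,\lambda})(v_{tu})|&\le\eta&&(u\in X\setminus\{t\}),\label{L1}\\
|(f_{st}-g_{t,\lambda})(v_{su})-h_\lambda(s,u)|&\le\eta&&(u\in X\setminus\{s\}).\label{L2}
\end{align}
\end{definition}

\begin{lemma}[Flattening the distance to one point]\label{l:key}
Let $X$ be a labelled tree of density at least $2^{3b}$. There are $s\in X$ and a tree $X'\subset X$ lying after $s$, with $\dens(X')\ge2^{-2b}\dens(X)$, such that
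\[
0\le f_{st}(v_{ut})\le1/n\qquad\text{for all $u<t$ in $X'$.}
\]
\end{lemma}

\begin{proof}
\emph{Step 1. Scales.} Apply Lemma~\ref{l:blocks} with $M=\lfloor2^{-b}\dens(X)\rfloor$. Each block has at most $2^{-b}|X|$ points. Put $\rho_j=\max(1,2^{-jb/4}\rho)$, and let $W\le8\nu/b+1$ be the first index with $\rho_W=1$. Set
\[
q=\frac{n^{1-4\alpha}}{\log^3n},\qquad J=\Big\lceil\frac{12\nu\log n}q\Big\rceil,\qquad r=\Big\lceil\frac{5J\nu}q\Big\rceil,\qquad\beta=\frac{2^{-\kappa}}{2W}.
\]
Up to powers of $\log n$, the numbers $W,J,r$ are $n^{2\alpha},n^{4\alpha},n^{8\alpha}$. The condition $\alpha<1/33$ says that $14\alpha+(1+\alpha)/2<1-2\alpha$. Thus
\begin{equation}\label{param}
qW=o(b),\qquad\log(1/\beta)=o(q),\qquad JWr\log(1/\beta)=o(b),\qquad r=o(n).
\end{equation}

Let $s\in X_1$, and let $t$ lie in a later block. Call $(s,t)$ \emph{calm} if, for every $\rho'$, the oscillation of $d(s,\cdot)$ on the $\rho'$-cell of $t$ is at most $2^{-b/2}\rho'$. By \eqref{expand} and Lemma~\ref{l:blocks}(iii) with $V=n^2\diam_\delta X$, for each $s$ there are at most $2^{-b/3}|X|$ such $t$ for which $(s,t)$ is not calm.

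A pair $\{u,t\}$ in one block has \emph{order} $j$ if $\rho_{j+1}<\delta(u,t)\le\rho_j$. For $s$ in an earlier block, call the pair \emph{$s$-sharp} if
\[
(f_{st}-f_{su})(v_{ut})>\frac1{2n}.
\]

\emph{Step 2. An alternative.} Let $S\subset X_1$ with $|S|\ge2^{-b/4}|X|$. Cut $S$ between two blocks into $S^-<S^+$, each with at least $|S|/3$ points. Let $s\in S^-$ and $j<W$, and let $\tau$ be a nonempty intersection of $S^+$ with a $\rho_j$-cell. Remove from $\tau$, for as long as possible, sets of at least $2^{-2q}|\tau|$ points that contain no $s$-sharp pair of order $j$. We call these sets \emph{pieces}; there are at most $2^{2q}$ of them. The points left over are \emph{$(s,j)$-bad}.

Suppose that, for some $s\in S^-$, at least $|S^+|/3$ points $t\in S^+$ form a calm pair with $s$ and are $(s,j)$-bad for no $j$. For every $j$ and every $\tau$ that has pieces, choose one piece uniformly and independently. Keep those of the points $t$ that lie in a chosen piece for every $j$. Each is kept with probability at least $2^{-2qW}$, so by \eqref{param} some choice keeps at least $2^{-b/2}|X|$ points. Some block contains at least $2^{-b/2}M\rho/(4\nu)$ of them. They form a tree $X'$ of the required density, with no $s$-sharp pair. For $u<t$ in $X'$, inequality \eqref{head} and calmness give
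\[
f_{st}(v_{ut})\ge0,\qquad f_{su}(v_{ut})\le\frac{d(s,t)-d(s,u)}{d(u,t)}\le3\cdot2^{-b/2}.
\]
Hence $f_{st}(v_{ut})\le1/n$, and the lemma holds.

We assume from now on that this happens for no $S$, and seek a contradiction. For every $s\in S^-$, at least half of the points of $S^+$ are then calm with $s$ and $(s,j)$-bad for some $j$. By averaging, there are an index $j$, a corresponding set $\tau$ and a label $\lambda$ such that
\[
\mathcal E=\{(s,t)\in S^-\times\tau:\ (s,t)\text{ is calm and has label }\lambda,\ t\text{ is $(s,j)$-bad}\}
\]
has at least $\beta|S^-||\tau|$ elements. Write $g_t=g_{t,\lambda}$ for $t\in\tau$.

\emph{Step 3. Dependent random choice.} We claim that there is $S'\subset S^-$ with $|S'|\ge\beta^r|S|/6$ and the following property. For every $U\subset S'$ with $1\le|U|\le J$, there is $\tau(U)\subset\tau$ such that $|\tau(U)|\ge2^{-q}|\tau|$, $U\times\tau(U)\subset\mathcal E$, and
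\begin{equation}\label{drc}
|(g_t-g_{t'})(y_z-y_u)|\le n\eta\max(d(u,z),\rho_{j+1})
\end{equation}
for all $t,t'\in\tau(U)$, $u\in U$ and $z\in S'$.

Partition the ball of radius $n^2$ in $E^*$ into at most $Q$ sets of diameter at most $\eta$. The \emph{type} of $(t_1,\dots,t_r)\in\tau^r$ is the set containing $g_{t_1}+\dots+g_{t_r}$. For $U\subset S^-$ with $1\le|U|\le J$ and a type $\theta$, consider the tuples of type $\theta$ with $U\times\{t_1,\dots,t_r\}\subset\mathcal E$. Let $\tau(U,\theta)$ be the set of all their entries.

Choose $(t_1,\dots,t_r)$ uniformly at random, and let $S'$ be the set of $s$ such that $(s,t_i)\in\mathcal E$ for all $i$. By convexity, $|S'|$ has mean at least $\beta^r|S^-|$. The probability that all the $t_i$ lie in one set $\tau(U,\theta)$ having fewer than $2^{-q}|\tau|$ points is at most $Q^{2J+1}2^{-qr}\le\beta^r/2$. We can therefore fix a tuple outside this event with $|S'|\ge\beta^r|S^-|/2$. Let $\theta$ be its type and put $\tau(U)=\tau(U,\theta)$. If $U\subset S'$, this set contains all the $t_i$, so it has the required size.

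To prove \eqref{drc}, assume $z\ne u$, let $\Delta=\max(d(u,z),\rho_{j+1})$, and set
\[
e_t=g_t(y_z-y_u)+d(u,z)h_\lambda(u,z)-d(u,t_1)+d(z,t_1).
\]
By calmness, $d(u,\cdot)-d(z,\cdot)$ oscillates on $\tau$ by at most $2\cdot2^{-b/2}\rho_j\le\eta\Delta$. So \eqref{tail} and \eqref{L2}, applied first to $f_{ut}$ and then to $f_{zt}$, give
\[
e_t\ge-2\eta\Delta\quad\text{if }(u,t)\in\mathcal E,\qquad e_t\le2\eta\Delta\quad\text{if }(z,t)\in\mathcal E .
\]
In particular $\sum_ie_{t_i}\le2r\eta\Delta$. The corresponding sum for any tuple of type $\theta$ is thus at most $(2r+1)\eta\Delta$. Every $t\in\tau(U)$ belongs to such a tuple for which all terms of the sum are at least $-2\eta\Delta$. Hence $-2\eta\Delta\le e_t\le4r\eta\Delta$, and \eqref{drc} follows.

\emph{Step 4. Iteration.} Start with $S=X_1$, replace $S$ by $S'$, and repeat. By \eqref{param}, the condition $|S|\ge2^{-b/4}|X|$ persists for $JW$ rounds. Some $J$ of these rounds have the same index $j$. Number them in reverse order, and denote their sets by $\tau_i$ and $S'_i$, $1\le i\le J$. Then $S'_1\subset S'_i$, and $\tau_l\subset S'_i$ for $l<i$. Fix $u_0\in S'_1$. From now on, ``sharp'' means $u_0$-sharp of order $j$. For nonempty $Y\subset\tau_i$, let $\chi(Y)$ be $|Y|$ divided by the largest size of a subset of $Y$ without sharp pairs.

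We choose points $u_i\in\tau_i$ in turn. Given $u_0,\dots,u_{i-1}$, start from $Y=\tau_i(\{u_0,\dots,u_{i-1}\})$. All its points are $(u_0,j)$-bad in that round, so $\chi(Y)\ge2^q$. As long as $\chi(Y)>1$, do the following.
\begin{itemize}
\item Replace $Y$ by a connected component of its graph of sharp pairs on which $\chi$ is at least as large. One exists because both the numerator and the denominator of $\chi$ are additive over components.
\item Take a sharp pair $\{t,t'\}$ in $Y$ with $\delta(t,t')$ maximal, so that $\diam_\delta Y=\delta(t,t')$. Record the vector $x=v_{tt'}$ and the functional $\phi=g_{t'}-g_t$.
\item Split $Y$ into at most $3n/\eta\le n^{12}$ classes, on each of which $u\mapsto g_u(x)$ oscillates by at most $\eta$. Replace $Y$ by a largest class.
\end{itemize}
Each pass divides $\chi(Y)$ by at most $n^{12}$, so we make at least $q/(12\log n)$ records. Let $u_i$ be any point of the final set $Y$.

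\emph{Step 5. Too many independent vectors.} Altogether we have made at least $\nu$ records. Each has $\|\phi\|\le2n$ and, by \eqref{L1}, $\phi(x)\ge1/(3n)$. Let $(x',\phi')$ be recorded after $(x,\phi)$, where $x=v_{tt'}$ with $t,t'\in\tau_i$. If both records come from $\tau_i$, then $|\phi'(x)|\le\eta$. Otherwise apply \eqref{drc} to $\phi'$ with $u=u_i$ and $z=t,t'$. Since $\rho_{j+1}$, $\delta(u_i,t)$ and $\delta(u_i,t')$ are all at most $\delta(t,t')$, we obtain $|\phi'(x)|\le6n^3\eta$. By \eqref{test}, the first $\nu$ recorded vectors are independent. This contradicts Lemma~\ref{l:list}.
\end{proof}

A subset of a labelled tree with at least two points is again a labelled tree. Applying the lemma $k$ times gives the following.

\begin{corollary}[Triangular systems]\label{c:tri}
A labelled tree of density at least $2^{3kb}$ contains points $s_1<\dots<s_k<t$ such that $|f_{s_it}(v_{s_jt})|\le1/n$ for all $i<j$.
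\end{corollary}

\section{Proof of the main result}\label{s:proof}

It remains to produce labels. The difficulty is that the terms of $L_t$ almost vanish on the chords issuing from $t$, but need not do so on short chords elsewhere. We therefore keep a list of directions on which they are known to be small.

\begin{proposition}[Increasing the rank]\label{p:rank}
A configuration of ratio $R\ge Q^{3+24\nu/K}$ has a refinement whose rank is larger by at least $K$ and whose ratio is at least $R/Q^{24\nu/K}$.
\end{proposition}

\begin{proof}
Denote the initial lists by $L_t^0$ and call their terms \emph{old}. Along with the current refinement, we maintain an independent list $\mathcal U$ of unit vectors of $E$, initially empty, such that
\begin{equation}\label{known}
\sum_{f\in L_t^0}|f(x)|\le n^3\eps\qquad(t\in T,\ x\in\mathcal U).
\end{equation}
Suppose that the rank has so far grown by less than $K$. We show that, at the price of dividing the ratio by at most $Q^8$, we can add either $k$ to the rank or at least $K$ terms to $\mathcal U$. By Lemma~\ref{l:list}, the proposition then follows after at most $\lceil K/k\rceil+\nu/K\le3\nu/K$ such moves.

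Apply Proposition~\ref{p:dich}. Its first alternative is a move of the required kind, so consider the sets $T_1,\dots,T_m$ of the second. Call a point $t$ of a transversal $X$ \emph{extendable} if $k$ functionals $f_{st}$, with $s\in X$ and $s<t$, can be appended to $L_t$ so that it stays independent.

\emph{Case 1: every transversal has an extendable point.} Choose a point in each $T_i$ independently, with probability proportional to $d(t-1,t)$. For some $i$, the point chosen in $T_i$ is extendable with probability at least $Q^{-2}$. We can fix the other points so that the extendable choices form a set $T'\subset T_i$ with $\ell(T')\ge\ell(T_i)/Q^2$. Replace $T$ by $T'$ and add the fixed points before $T_i$ to the centres. The rank grows by $k$, and the ratio is divided by at most $Q^5(1+Q^2/\eps)\le Q^8$.

\smallskip
Otherwise, fix a transversal $X$ with no extendable point. Enumerate the pairs $u<z$ of $X$ in nonincreasing order of $\delta(u,z)$. For each $s\in X$, start from the list $\mathcal U$, go through the pairs with $\delta(s,u)\le\delta(u,z)$, and append $v_{uz}$ whenever the list stays independent. Denote the appended vectors by $x_1(s),x_2(s),\dots$.

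\emph{Case 2: at least $K$ vectors are appended for some $s$.} Let $T_i$ contain $s$, let $t\in T_i$, and let $v_{uz}$ be one of these vectors. Then
\[
\sum_{f\in L_t}|f(y_t-y_u)|\le12\eps n^2\delta(u,z).
\]
This follows from part (iii) of Proposition~\ref{p:dich} if $u\ne s$, and from part (i) if $u=s$. The same bound holds with $y_z$ in place of $y_u$. Hence $\sum_{f\in L_t}|f(v_{uz})|\le72n^2\eps$. So we may replace $T$ by $T_i$ and append these vectors to $\mathcal U$, keeping \eqref{known}.

\emph{Case 3: fewer than $K$ vectors are appended for every $s$.} We show that $X$ is labelled. For $t\in X$, append functionals $f_{st}$ with $s\in X$ to $L_t$ for as long as independence allows. Fewer than $k$ are appended. Denote the terms that are not old by $f_1^t,\dots,f_{2K}^t$, padding with zeros. Every $f_{st}$ with $s\in X$, $s<t$, lies in the set $Z$ of the resulting list. Thus
\[
\Big\|f_{st}-o_{st}-\sum_{i\le2K}a_if_i^t\Big\|\le n\eps,
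\]
where $o_{st}$ is a combination of old terms with coefficients in $[-1,1]$, and the $a_i\in[-1,1]$ are multiples of $\eps$. For $i\le K$, let $a'_i$ be $o_{st}(x_i(s))$ rounded to a multiple of $\eps$, with $a'_i=0$ if $x_i(s)$ is not defined. Give $(s,t)$ the label $\lambda=((a_i),(a'_i))$, and put $g_{t,\lambda}=\sum a_if_i^t$. There are at most $(3\nu/\eps)^{3K}\le2^\kappa$ labels, and \eqref{L1} follows from Proposition~\ref{p:dich}(iii).

Now let $u<z$ in $X$. Because $\delta$ is an ultrametric, the procedures for $s=u$ and for $s=z$ examine the same pairs up to and including $(u,z)$. So we can fix a representation
\[
\Big\|v_{uz}-\sum_{x\in\mathcal U}c_xx-\sum_ic_ix_i\Big\|\le\eps,\qquad|c_x|,|c_i|\le1,
\]
in which $x_i=x_i(u)=x_i(z)$ for every index $i$ that occurs. Define $h_\lambda(u,z)=-h_\lambda(z,u)=\sum c_ia'_i$. If $s\in\{u,z\}$ and $(s,t)$ has label $\lambda$, then \eqref{known} gives
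\[
|o_{st}(v_{uz})-h_\lambda(u,z)|\le\nu n^3\eps+K\eps+\nu\eps\le\eta/2 .
\]
This proves \eqref{L2}.

Take $s_1<\dots<s_k<t$ from Corollary~\ref{c:tri}. At the vector $v_{s_jt}$, the functional $f_{s_jt}$ equals $1$. The absolute values there of the terms of $L_t$ and of $f_{s_1t},\dots,f_{s_{j-1}t}$ add up to at most $12\eps+k/n$. By \eqref{test}, $t$ is extendable. This contradicts the choice of $X$, so Case 3 does not occur.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Start from $T=\{1,\dots,N\}$, with no centres and empty lists. If the ratio were at least $Q^{3+48\nu^2/K^2}$, we could apply Proposition~\ref{p:rank} $\lceil\nu/K\rceil$ times and reach rank at least $\nu$. This is excluded by Lemma~\ref{l:list}. Since $\nu^3/K^2=O(n^{2-\alpha}\log^6n)$ and $\alpha>0.03$, inequality \eqref{diam} yields
\[
\sum_{t=1}^Nd(t-1,t)\le2\,Q^{3+48\nu^2/K^2}d(0,N)\le\exp(Cn^{1.97})\,d(0,N).
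\]
This holds for every polygon inscribed in $\gamma$. As $\gamma$ is bounded, it has finite length, and so has a limit at any end of its interval where it is not defined. Letting the first and last vertices of the polygon tend to the endpoints of $\gamma$ completes the proof.
\end{proof}

\section{A counter-example: long self-contracted curves}\label{s:ex}

We now prove Theorem~\ref{lower}; the notation of the previous sections is no longer in force. The curve has $m^3$ nested levels. Each level multiplies the length by $\exp(\Omega(m^2))$ and costs, on average, only seven dimensions. Let $m$ be large, let $c=1/200$, and write $\av$ for the average over $i=1,\dots,m$.

\medskip
\noindent\emph{Step 1. Letters and words.}
A \emph{letter} is a tuple $a=(a_1,\dots,a_m)$ of unit vectors $a_i\in\{\pm m^{-1/2}\}^m$. For fixed $a$ and a uniformly random letter $b$, comparison with Gaussian moments gives $\mathbb E\exp(m\langle a_i,b_i\rangle^2/4)\le\sqrt2$. So the inequality
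\begin{equation}\label{code}
\av\langle a_i,b_i\rangle^2\le c^2
\end{equation}
fails with probability at most $2^{m/2}\exp(-c^2m^2/4)$. Choosing letters greedily, we obtain disjoint alphabets $\mathcal A_1,\dots,\mathcal A_{m^3}$, each with $H\ge\exp(c^2m^2/6)$ letters, such that \eqref{code} holds for any two distinct letters of their union. Order each alphabet, and let $[a]\in(0,1]$ be the rank of $a$ in its alphabet divided by $H$.

A \emph{word} is a sequence $\omega=(\omega^1,\dots,\omega^{m^3})$ with $\omega^j\in\mathcal A_j$. Divide the \emph{levels} $1,\dots,m^3$ into $m^2$ \emph{stages} of $m$ consecutive levels, and let $\pi(j)\in\{1,\dots,m\}$ be the position of $j$ in its stage. To the prefixes $p$ of words, assign distinct unit vectors $\theta(p)$ in the positive quadrant of $\R^2$.

\medskip
\noindent\emph{Step 2. The space.}
We use the following $7m^3$ real coordinates:
\begin{itemize}
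\item matrices $Y_i\in\R^{m\times m}$ and vectors $x_{h,i}\in\R^m$, for $1\le h,i\le m$;
\item numbers $z_j,\xi_j$ and a vector $\zeta_j\in\R^2$, for each level $j$;
\item numbers $z_{\Pi,i}$, for each stage $\Pi$ and $1\le i\le m$.
\end{itemize}
For a word $\omega$, define the linear forms
\[
\alpha_j^\omega=z_j+\av\big(\langle Y_i\omega_i^j,\omega_i^j\rangle-8c\langle x_{\pi(j),i},\omega_i^j\rangle\big),\qquad
\beta_{\Pi,i}^\omega=z_{\Pi,i}+\sum_{j\in\Pi}\langle x_{\pi(j),i},\omega_i^j\rangle .
\]
Given a level $j$ in the stage $\Pi$ and a letter $b\in\mathcal A_j\setminus\{\omega^j\}$, put $u_i=\langle\omega_i^j,b_i\rangle$ and $\mu=\av(1-u_i)^2$. By \eqref{code}, $\av|u_i|\le c$ and $1-2c\le\mu\le(1+c)^2$. Set
\[
f^{\omega,j,b}=\frac1\mu\Big(\alpha_j^\omega+2\av\big((4c-u_i)\beta_{\Pi,i}^\omega\big)\Big)+\big\langle\zeta_j,\theta(\omega^1,\dots,\omega^{j-1})\big\rangle .
\]
Let $\|\cdot\|$ be the maximum of all the $|f^{\omega,j,b}|$ and all the $|\xi_j|$. This is a polyhedral seminorm.

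For a prefix $p$ of length $l-1$ and a letter $e\in\mathcal A_l$, define a vector $\Delta(pe)$ as follows. Take
\[
Y_i=e_i\otimes e_i,\qquad x_{\pi(l),i}=e_i,\qquad\zeta_l=c[e]\theta(p).
\]
For the levels $j<l$, and for the stages $\Pi$ up to and including that of $l$, choose $z_j$ and $z_{\Pi,i}$ so that $\alpha_j^\omega$ and $\beta_{\Pi,i}^\omega$ vanish at $\Delta(pe)$ when $\omega$ begins with $pe$. All other coordinates are zero. These conditions involve only letters of $pe$, so $\Delta(pe)$ is well defined. We have $|z_j|\le9c$ by \eqref{code}, and $|z_{\Pi,i}|\le1$, with $z_{\Pi,i}=-1$ if $l\in\Pi$.

\begin{lemma}[Values of the functionals]\label{l:values}
Let $f=f^{\omega,j,b}$, let $p$ be a prefix of length $l-1$, and let $e\in\mathcal A_l$.
\begin{enumerate}
\item[(i)] $|f(\Delta(pe))|\le2$, and $|f(\Delta(pe))|\le1/5$ if $l\ne j$.
\item[(ii)] If $e'<e$ in $\mathcal A_l$, then
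\[
\pm f\big(\Delta(pe)-\Delta(pe')\big)\le\lambda(e,e'):=1+c([e]-[e']).
\]
Equality requires that the sign be $+$, that $j=l$, and that $\omega$ begin with $pe$. It holds if, in addition, $b=e'$.
\item[(iii)] Let $\tilde\omega$ agree with $\omega$ up to level $j$. The sequence $f(\Delta(\tilde\omega^1,\dots,\tilde\omega^l))$, $l>j$, either vanishes identically or has first nonzero term at most $-c$. It vanishes identically if $\tilde\omega=\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Pi$ be the stage of $j$.

(i) At $\Delta(pe)$ we have $|\beta_{\Pi,i}^\omega|\le2$, and $2\av|4c-u_i|\le10c$. If $l\ne j$, then $|\alpha_j^\omega|\le18c$ and $\zeta_j=0$, so $|f|\le38c/\mu\le1/5$. If $l=j$, then $|f|\le(1+28c)/\mu+c\le2$.

(ii) By (i) we may assume $l=j$. Up to a term that does not depend on $e$, the number $f(\Delta(pe))$ equals
\[
G(e)+c[e]\big\langle\theta(p),\theta(\omega^1,\dots,\omega^{j-1})\big\rangle,\qquad G(e)=\frac1\mu\av\big(\langle\omega_i^j,e_i\rangle-u_i\big)^2 .
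\]
Here $G(\omega^j)=1$ and $G(b)=0$, while $0\le G(e)\le4c^2/\mu<1$ for $e\ne\omega^j$. The scalar product of the two vectors $\theta$ lies in $[0,1]$, and equals $1$ only if $\omega$ begins with $p$. The assertion follows.

(iii) The form $\alpha_j^\omega$ depends only on $\omega^j$, so it vanishes at all the vectors in question. The forms $\beta_{\Pi,i}^\omega$ depend only on the letters of $\omega$ in the stage $\Pi$. If the two words agree on $\Pi$, these forms vanish too. Otherwise, let $l\in\Pi$ be the first level at which the words differ. The earlier terms are zero. With $s_i=\langle\omega_i^l,\tilde\omega_i^l\rangle$, the term of index $l$ is
\[
-\frac2\mu\av\big((4c-u_i)(1-s_i)\big)\le-\frac2\mu\big(4c(1-c)-2c\big)\le-c.\qedhere
\]
\end{proof}

Let $g>0$ be the smallest gap among the finitely many strict inequalities in part (ii).

\medskip
\noindent\emph{Step 3. The sequence.}
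We define a finite sequence $S(p)$ for each prefix $p$, by downward induction on its length. For a whole word, $S(p)$ is the single point $0$. Let $p$ have length $j-1$, and let $\mathbf e_j$ be the basis vector of the coordinate $\xi_j$. For $e\in\mathcal A_j$, take an integer $M_e$, to be fixed later, such that $r_e:=1/(32M_e)\le\min(c,g/6)$. Then $S(p)$ is the concatenation of the copies
\[
\Delta(pe)+\frac{h}{4M_e}\mathbf e_j+r_eS(pe),\qquad e\in\mathcal A_j,\quad1\le h\le M_e,
\]
in lexicographic order of $(e,h)$.

Each point $y$ of $S(p)$ comes with a word that begins with $p$, and $\|y\|\le3$ by induction. Successive scales decrease by a factor of at most $c$. So parts (i) and (iii) of Lemma~\ref{l:values} show that, whenever $\omega$ begins with $pe$,
\begin{equation}\label{tails}
f^{\omega,j,b}(y)\le0\quad\text{for }y\in S(pe),\quad\text{with equality if $\omega$ is the word of $y$.}
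\end{equation}

Let $y'$ precede $y$ in $S(p)$, the two points lying in the copies $(e',h')$ and $(e,h)$. There are three cases.
\begin{enumerate}
\item[(a)] If the copies coincide, then $\|y-y'\|\le6r_e\le1/(4M_e)$.
\item[(b)] If $e'=e$ and $h'<h$, then $\|y-y'\|=(h-h')/(4M_e)\le1/4$. Indeed, $\xi_j$ gives this value, and every other form gives at most $6r_e$.
\item[(c)] If $e'<e$, then $\big|\,\|y-y'\|-\lambda(e,e')\big|\le3r_{e'}$.
\end{enumerate}
For the lower bound in (c), apply $f^{\omega,j,e'}$, where $\omega$ is the word of $y$, and use \eqref{tails}. For the upper bound, note first that the coordinates $\xi_l$ give less than $1$. A form $\pm f$ for which Lemma~\ref{l:values}(ii) is strict gives at most $\lambda(e,e')-g+3r_e+3r_{e'}\le\lambda(e,e')$. A form for which it is an equality gives at most $\lambda(e,e')+3r_{e'}$, by \eqref{tails}.

\medskip
\noindent\emph{Step 4. Making the sequence self-contracted.}
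For a sequence $S=(y_t)$, define the \emph{defect}
\[
\operatorname{def}S=\sum_t\epsilon_t,\qquad\epsilon_t=\max_{s\le t}\big(\|y_t-y_s\|-\|y_{t+1}-y_s\|\big)_+ .
\]
By (a)--(c), the distance from a fixed point of $S(p)$ to the later points can decrease in only two ways. It can decrease within the copy containing that point. It can also decrease in case (c), by at most $6r_{e'}$ at each step. If $N_{e'}$ denotes the number of points in the copies with $e>e'$, it follows that
\[
\operatorname{def}S(p)\le\frac1{32}\sum_e\operatorname{def}S(pe)+6\sum_{e'}r_{e'}N_{e'} .
\]
Once the sequences $S(pe)$ are fixed, $N_{e'}$ depends only on the $M_e$ with $e>e'$. Choosing the $M_e$ from the last letter to the first, we make the second sum as small as we wish. By induction, each $S(p)$ can be built with arbitrarily small defect.

Take $S=S(\emptyset)$ with defect at most $1$. Add one coordinate $\tau$, with value $\sum_{s<t}\epsilon_s$ at the $t$-th point, and use the seminorm $\|y\|+|\tau|$. The distance from each point to the later ones is now nondecreasing. After passing to the quotient by the kernel of the seminorm, the reversed sequence defines a piecewise constant self-contracted curve $\gamma$. It lies in a polyhedral normed space of dimension at most $7m^3+1$, and $D(\gamma)\le7$.

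Finally, $\length S(p)\ge\frac1{32}\sum_e\length S(pe)$, and (c) gives $\length S(p)\ge H/32$ when $p$ has length $m^3-1$. Therefore
\[
\length(\gamma)\ge(H/32)^{m^3}\ge\exp(c^2m^5/7)\,D(\gamma)
\]
for large $m$. Given $n$, take the largest $m$ with $7m^3+1\le n$ and add unused coordinates. This proves Theorem~\ref{lower}.\qed

\end{document}
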